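\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Spectral gap for growth-fragmentation]{An elementary proof of the spectral gap for growth-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mischler and Scher on exponential convergence for the cell-division, self-similar fragmentation and age structured population equations.

(1) The proof needs no spectral theory, no compactness in function spaces and no ergodic theorem. The dual eigenfunction is either explicit or found by shooting on a scalar initial value problem. Convergence follows by subtracting one rank one operator from the semigroup.

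(2) The quantitative part of the theorem is recovered too. We obtain a closed formula for a lower bound on the gap of the self-similar equation with positive kernel, and the optimal rate for cell division at constant rate.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The main result of Mischler and Scher \cite[Theorem 1.1]{MS} says that, for three classes of growth-fragmentation equations, every solution aligns exponentially fast with the first eigenfunction in a weighted $L^1$ norm. They deduce it from a general spectral theory of semigroups. Here we prove it directly, and we neither use nor reprove that theory. The only results we quote are textbook facts which serve to define the solutions.

\subsection{Growth-fragmentation equations}
We study an equation $\partial_t f=\Lambda f$ in the real space $X=L^1((0,\infty);V dx)$, for a nondecreasing weight $V$. We write
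\[
\langle f,u\rangle:=\int_0^\infty fu\,dx,\qquad \|f\|:=\langle |f|,V\rangle,\qquad X'=\{u;\ u/V\in L^\infty\}.
\]
In the first two examples below, $\Lambda=\DD-K+\FF^+$ with
\[
\DD f:=-\partial_x(\tau f)-\nu f,\qquad \FF^+f(x):=\int_0^1 (Kf)\Bigl(\frac xz\Bigr)\frac{\wp(dz)}z .
\]
The offspring distribution $\wp$ is a finite positive measure on $(0,1)$. Its moments $\wp_s:=\int z^s\wp(dz)$ decrease strictly with $s\ge0$, and we assume $\wp_1=1$. The domain is
\[
D(\Lambda):=\{f\in D(\DD);\ Kf\in X\},
\]
where $D(\DD)$ consists of the $f\in X$ which satisfy $\DD f\in X$ and the boundary condition, if there is one. The formal adjoint of $\Lambda$ is
\[
Lu(x):=\tau(x)u'(x)-\nu u(x)+K(x)\Bigl(\int_0^1u(zx)\,\wp(dz)-u(x)\Bigr).
\]

\subsubsection{\bf Example 1. Cell-division equation}
Here $\tau=1$, $\nu=0$, the boundary condition is $f(0)=0$, and $V=1+x^\alpha$ with $\alpha>1$. The rate $K$ is continuous on $[0,\infty)$ and, for some $x_0\ge0$,
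\[
K=0\ \text{on }[0,x_0),\qquad K>0\ \text{on }(x_0,\infty),\qquad \lim_{x\to\infty}xK(x)=\infty .
\]
There is no further condition on $\wp$. Equal mitosis is the case $\wp=2\delta_{1/2}$.

\subsubsection{\bf Example 2. Self-similar fragmentation equation}
Here $\tau=x$, $\nu=1$, $K=x^\gamma$ with $\gamma>0$, and $V=x^\alpha+x^\beta$ with $0\le\alpha<1<\beta$. We assume that $\wp(dz)\ge\wp_*\,dz$ on some open interval, for a constant $\wp_*>0$.

\subsubsection{\bf Example 3. Age structured population equation}
Here $\tau=\nu=V=1$. The birth rate $K\ge0$ is bounded, uniformly continuous and integrable, with $\|K\|_{L^1}>1$, and
\[
\Lambda f:=-f'-f,\qquad D(\Lambda):=\{f\in W^{1,1};\ f(0)=\langle f,K\rangle\},\qquad Lu:=u'-u+K\,u(0).
\]

\subsection{Main result}
In each example $\Lambda$ generates a semigroup $(S_t)$ on $X$, see Lemma~\ref{lem:sg}.

\begin{theo}\label{theo:main}
In Examples 1, 2 and 3, exactly one pair $(\lambda,f_\infty)\in\R\times D(\Lambda)$ satisfies
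\[
\Lambda f_\infty=\lambda f_\infty,\qquad f_\infty\ge0,\qquad \|f_\infty\|=1,
\]
and exactly one $\phi\in X'$ satisfies
\[
L\phi=\lambda\phi,\qquad \phi\ge0,\qquad \langle f_\infty,\phi\rangle=1 .
\]
Set $\Pi f:=\langle f,\phi\rangle f_\infty$. There are constants $a^{**}<\lambda$ and $C$ such that
\begin{equation}\label{eq:main}
\|S_tf-e^{\lambda t}\Pi f\|\le C\,e^{a^{**}t}\,\|f-\Pi f\|\qquad\forall\, f\in X,\ \forall\, t\ge0 .
\end{equation}
The rate is explicit in the following cases.
\begin{itemize}
\item[\bf(i)] In Example 1 with $K\equiv K_0>0$, one has $\lambda=(\wp_0-1)K_0$ and one can take $a^{**}=0$. No smaller value is possible.
\item[\bf(ii)] In Example 2 with $\wp(dz)\ge\wp_*\,dz$ on the whole of $(0,1)$, one has $\lambda=0$ and one can take for $a^{**}$ the number in \eqref{eq:gapSS}.
\end{itemize}
\end{theo}

This statement contains \cite[Theorem 1.1]{MS}. For cell division, that theorem assumes in addition that $K$ is $C^1$ and comparable at infinity to a power $x^\gamma$, $\gamma\ge0$, that $\wp=2\delta_{1/2}$ or $\wp\in W^{1,1}(0,1)$, and that $\alpha$ exceeds a threshold $\alpha^*\ge1$. It assumes $\wp\in W^{1,1}(0,1)$ in Example~2 and $K\in C^1_b$ in Example~3. Under these assumptions our spaces and domains are those of \cite{MS}, up to equivalence of norms. As there, the eigenvalue problem is posed in $D(\Lambda)$; Remark~\ref{rem:domain} shows that this is necessary.

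\smallskip
Several methods are available for results of this type.

\smallskip
$\bullet$ {\sl Methods for particular models.} The age structured equation is classically solved by Laplace transform \cite{Feller}. Constant division rates are treated by a weak distance in \cite{PR,LP} and by coupling in \cite{BCGMZ}. Relative entropy gives convergence without rate \cite{MMP}, and with a rate for some positive kernels \cite{CCM}.

$\bullet$ {\sl Spectral methods.} The proof in \cite{MS}, corrected in \cite{Erratum}, combines a spectral mapping theorem, a Weyl theorem and a Krein-Rutman theorem with regularity estimates on a splitting of $\Lambda$. The proof in \cite{BG} starts from previously constructed eigenelements and establishes quasi-compactness. A general Krein-Rutman theory is developed in \cite{FGM}.

$\bullet$ {\sl Non-conservative ergodic theorems.} These methods rely on a Feynman-Kac representation \cite{BW}, on a non-conservative Harris theorem \cite{BCGM}, or on the theory of quasi-stationary distributions \cite{VW}.

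$\bullet$ {\sl Harris's method.} The most direct earlier proof that we know, and the closest to ours, is due to Ca\~nizo, Gabriel and Yolda\c{s} \cite{CGY}. They solve truncated dual eigenproblems with the Krein-Rutman theorem and positivity results from \cite{BCG}. They bound the truncated eigenvalues, the eigenfunctions and their derivatives, and pass to the limit. They then make a Doob transform and apply Harris's theorem. Their growth rates are more general than ours; the proof is written for the mitosis and uniform kernels, and extensions are indicated.

\smallskip
We keep from \cite{CGY} the plan of checking three properties: a dual eigenfunction, a Lyapunov inequality for $V$, and a lower bound taken from Duhamel's formula. The simplification is that the two general theorems of that proof, and the work needed to apply them, are replaced by two short computations.

First, for cell division, $L\phi=\mu\phi$ is an initial value problem in $x$, and $\lambda$ is the supremum of the $\mu$ for which its solution has a zero. One comparison at a contact point shows both that $\lambda$ is finite and that $\phi=o(V)$ (Lemma~\ref{lem:shoot}). No truncated eigenproblem has to be solved. Second, subtracting a rank one operator built on the \emph{sign-changing} function $\phi-\delta V$ gives a contraction directly in $X$, with no distinction of cases (Theorem~\ref{theo:crit}). We never divide by $\phi$, so Example~3, where $\phi$ may vanish, is covered by the same argument.

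Both computations have precedents. Michel \cite{Michel} solves the cell-division eigenproblem by explicit series, and Lemma~\ref{lem:shoot} should be seen as a variant of that approach. Bounding $\phi$ through a maximum principle is done in \cite{DG,BCG,CGY}. Removing a rank one minorant is the classical idea of Doeblin and Nummelin, see \cite{Nummelin}, and \cite{Gabriel} for the renewal equation. Theorem~\ref{theo:crit} is a form of Harris's theorem. Its auxiliary norm comes from Hairer and Mattingly \cite{HM}, and its reduction to two linear inequalities from Ca\~nizo and Mischler \cite{CM}. The translation of jump times that we use for {\bf (i)} is adapted from the couplings of \cite{BCGMZ}.

\smallskip
Section~\ref{sec:crit} contains the convergence criterion. In Section~\ref{sec:appl} we check it for the three equations. Section~\ref{sec:quant} deals with {\bf (i)} and {\bf (ii)}.

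%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A convergence criterion}\label{sec:crit}

\subsection{Notation and construction of the semigroup}
The material of this subsection is standard. We call \emph{test function} a locally Lipschitz function $u$ on $(0,\infty)$ such that $(|u|+\tau|u'|)/V$ is bounded on every interval $(0,R)$. Then $Lu/V$ is also bounded on every $(0,R)$. The weight $V$ is a test function, and in Examples 1 and 2 respectively
\begin{align}
LV&=\alpha x^{\alpha-1}+K(x)\bigl\{\wp_0-1-(1-\wp_\alpha)x^\alpha\bigr\},\label{eq:LV1}\\
LV&=(\alpha-1)x^\alpha+(\beta-1)x^\beta+K(x)\bigl\{(\wp_\alpha-1)x^\alpha-(1-\wp_\beta)x^\beta\bigr\}.\label{eq:LV2}
\end{align}

In these two examples, solutions are sums over paths. Fix $x$, times $0<s_1<\dots<s_n<t$ and ratios $z_1,\dots,z_n\in(0,1)$. Let $Y$ be the path which starts from $Y_0=x$, is multiplied by $z_i$ at time $s_i$, and solves $\dot Y=\tau(Y)$ between these times. Its weight is
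\[
W:=\exp\Bigl(-\nu t-\int_0^tK(Y_s)\,ds\Bigr)\prod_{i=1}^nK(Y_{s_i-}).
\]
For a Borel function $u\ge0$, we set
\begin{equation}\label{eq:path}
M_tu(x):=\sum_{n\ge0}\ \int_{(0,1)^n}\int_{0<s_1<\dots<s_n<t}W\,u(Y_t)\,ds\ \wp^{\otimes n}(dz).
\end{equation}

In Example 3, the method of characteristics (see \cite{Webb}) shows that $\Lambda$ generates the $C_0$-semigroup
\begin{equation}\label{eq:age}
\begin{gathered}
S_tf(x)=e^{-t}\bigl(f(x-t)\one_{x>t}+b(t-x)\one_{x<t}\bigr),\\
b_0(t):=\int_0^\infty K(x+t)f(x)\,dx,\qquad b:=b_0+\sum_{n\ge1}K^{*n}*b_0 ,
\end{gathered}
\end{equation}
where $*$ is the convolution on $\R_+$.

\begin{lem}\label{lem:sg}
In the three examples, $\Lambda$ generates a positive $C_0$-semigroup $(S_t)$ on $X$. If $f\in X$ has bounded support, then so has $S_tf$, locally uniformly in $t$, and for every test function $u$
\begin{equation}\label{eq:weak}
\frac d{dt}\langle S_tf,u\rangle=\langle S_tf,Lu\rangle .
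\end{equation}
In Examples 1 and 2, $\langle S_tf,u\rangle=\langle f,M_tu\rangle$ for all $0\le f\in X$ and all Borel $u\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sg}]
Let $D_c$ be the set of elements of $D(\Lambda)$ with bounded support. For $g\in D_c$, integration by parts gives $\langle\Lambda g,u\rangle=\langle g,Lu\rangle$. (In Example~2 the boundary term $xgu$ has a limit at $0$, which vanishes because $gu$ is integrable.) Given the claims on generation and supports, \eqref{eq:weak} follows for $f\in D_c$, and then, in integrated form, for all $f$ with bounded support by density. In view of \eqref{eq:age}, only Examples 1 and 2 remain to be discussed.

We have $\|\FF^+f\|\le\wp_0\|Kf\|$. If $K$ is bounded, $\Lambda$ is thus a bounded perturbation of the transport generator $\DD-K$. It generates a $C_0$-semigroup, given by the Dyson-Phillips series \cite[Theorems III.1.3 and III.1.10]{EN}, and \eqref{eq:path} is the transpose of that series. Paths starting in $(0,R)$ stay in $(0,(R+t)e^t)$ up to time $t$. So, for general $K$ and for $f$ with bounded support, the solution with rate $\min(K,m)$ is independent of $m$ for large $m$, on any bounded time interval. We call it $S_tf$. It satisfies \eqref{eq:weak}, and $S_t$ preserves $D_c$.

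The braces in \eqref{eq:LV1} and \eqref{eq:LV2} are at most $-\eta V$ for large $x$, with $\eta>0$, and $K$ is locally bounded. Hence $LV\le(C-\eta K)V$. By \eqref{eq:weak}, $\|S_tf\|\le\langle S_t|f|,V\rangle\le e^{Ct}\|f\|$, so $(S_t)$ extends to a positive $C_0$-semigroup on $X$. The path formula extends by monotone convergence.

A dense invariant subspace of the domain of a generator is a core \cite[Proposition II.1.7]{EN}, so the generator is the closure of $\Lambda_{|D_c}$. For $g\in D_c$ we have $|g|\in D_c$ and $\Lambda|g|\ge({\rm sign}\,g)\Lambda g$, whence
\[
-\|\Lambda g\|\le\langle|g|,LV\rangle\le C\|g\|-\eta\|Kg\| .
\]
The graph norm on $D_c$ is therefore equivalent to $\|g\|+\|\DD g\|+\|Kg\|$. For this norm $D(\Lambda)$ is complete, and $D_c$ is dense in it (multiply by a cut-off $\chi(x/R)$). So the closure is $\Lambda$.
\end{proof}

\subsection{Contraction by a rank one subtraction}
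We introduce three conditions.
\begin{itemize}
\item[\bf(H1)] There are $\lambda\in\R$ and a test function $0\le\phi\in X'$ such that $L\phi=\lambda\phi$.
\item[\bf(H2)] There are $\sigma>0$ and $B\ge1$ such that $LV\le(\lambda-\sigma)V+\sigma B\phi$.
\item[\bf(H3)] With $\delta:=1/(8B)$ and $E:=\{\phi\ge\delta V\}$, there are $T>0$ and $0\le h\in X$ such that $c:=\langle h,\phi\rangle>0$ and
\[
e^{-\lambda T}S_Tf\ge h\int_Ef\phi\,dx\qquad\text{for all } 0\le f\in X.
\]
\end{itemize}

\begin{theo}\label{theo:crit}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. There is $0\le f_\infty\in D(\Lambda)$ such that $\Lambda f_\infty=\lambda f_\infty$ and $\langle f_\infty,\phi\rangle=1$, and \eqref{eq:main} holds with
\[
a^{**}=\lambda-\kappa,\qquad \kappa:=\frac{\min(c,\,1-e^{-\sigma T})}{2T}.
\]
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:crit}]
Set $P_t:=e^{-\lambda t}S_t$ and $[f]:=\langle|f|,\phi\rangle$. For $f\ge0$ with bounded support, \eqref{eq:weak} with $u=\phi$ and $u=V$ gives
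\begin{equation}\label{eq:lyap}
\langle P_tf,\phi\rangle=\langle f,\phi\rangle,\qquad \|P_tf\|\le e^{-\sigma t}\|f\|+(1-e^{-\sigma t})B\,[f].
\end{equation}
By density and $|P_tf|\le P_t|f|$, this holds for all $f\in X$. In particular $(P_t)$ is bounded and preserves $X_0:=\{f\in X;\ \langle f,\phi\rangle=0\}$.

\step{Step 1. Contraction on $X_0$.}
Since $\phi-\delta V\le\phi\one_E$, condition {\bf (H3)} shows that the linear operator
\[
Qf:=P_Tf-\langle f,\phi-\delta V\rangle\,h
\]
is positive. For $f\in X_0$ we have $P_Tf=Qf-\delta\langle f,V\rangle h$, and so
\[
|P_Tf|\le Q|f|+\delta\|f\|\,h=P_T|f|-\bigl([f]-2\delta\|f\|\bigr)h .
\]
Integrating against $\phi$, we get $[P_Tf]\le(1-c)[f]+2c\delta\|f\|$. Set $q:=1-e^{-\sigma T}$ and $\eps:=c/(2Bq)$, so that $\eps qB=c/2$ and $2c\delta=\eps q/2$. Adding $\eps$ times the inequality in \eqref{eq:lyap}, we obtain
\[
[P_Tf]+\eps\|P_Tf\|\le\Bigl(1-\frac c2\Bigr)[f]+\Bigl(1-\frac q2\Bigr)\eps\|f\|\le e^{-\kappa T}\bigl([f]+\eps\|f\|\bigr).
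\]
The norm $[\,\cdot\,]+\eps\|\cdot\|$ is equivalent to $\|\cdot\|$, so by iteration
\begin{equation}\label{eq:decay}
\|P_tf\|\le Ce^{-\kappa t}\|f\|\qquad\forall\,f\in X_0,\ \forall\, t\ge0 .
\end{equation}

\step{Step 2. The eigenfunction.}
Let $g:=h/c$. The functions $P_sg-g$, $s\ge0$, form a bounded subset of $X_0$, so $\|P_{t+s}g-P_tg\|\le C'e^{-\kappa t}$. Hence $P_tg$ converges to some $f_\infty\ge0$, with $\langle f_\infty,\phi\rangle=1$ and $P_tf_\infty=f_\infty$ for all $t$. The last identity means that $f_\infty\in D(\Lambda)$ and $\Lambda f_\infty=\lambda f_\infty$. Finally, \eqref{eq:main} is \eqref{eq:decay} applied to $f-\Pi f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The criterion for the growth-fragmentation equations}\label{sec:appl}

\begin{prop}\label{prop:H}
Conditions {\bf (H1)}, {\bf (H2)} and {\bf (H3)} hold in the three examples. In Examples 1 and 2, $\phi>0$ on $(0,\infty)$.
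\end{prop}

The proof occupies the next three subsections. In Examples 1 and 2 we shall have $E\subset(0,R]$ for some $R$, and we shall find $T,m>0$ and a bounded interval $J$ such that
\begin{equation}\label{eq:minor}
M_Tu(x)\ge m\int_Ju(y)\,dy\qquad\forall\,x\in E,\ \forall\,u\ge0 .
\end{equation}
By Lemma~\ref{lem:sg}, this gives {\bf (H3)} with $h:=m\,e^{-\lambda T}\one_J/\max_{[0,R]}\phi$.

\subsection{Cell-division equation}

\begin{lem}\label{lem:shoot}
In Example 1, there are $\lambda>0$ and a positive $\phi\in C^1([0,\infty))$ such that $L\phi=\lambda\phi$ and $\phi/V\to0$ at infinity.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:shoot}]
By \eqref{eq:LV1} and $xK(x)\to\infty$, there are $A,b>0$ such that
\begin{equation}\label{eq:sign}
LV\le b\ \text{ on }[0,\infty),\qquad LV<0\ \text{ on }(A,\infty).
\end{equation}
For $C^1$ functions $u,v$ and $0\le\bar x<R$, the definition of $L$ shows that
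\begin{equation}\label{eq:touch}
u\le v\ \text{on }[0,R]\ \text{ and }\ u(\bar x)=v(\bar x)\quad\Longrightarrow\quad Lu(\bar x)\le Lv(\bar x).
\end{equation}
For $\mu\ge0$, the problem $L\phi_\mu=\mu\phi_\mu$, $\phi_\mu(0)=1$, is the Volterra equation
\[
\phi_\mu(x)=1+\int_0^x\Bigl\{(\mu+K(y))\,\phi_\mu(y)-K(y)\int_0^1\phi_\mu(zy)\,\wp(dz)\Bigr\}\,dy .
\]
On bounded sets of $(\mu,x)$, the $n$-th term of its Picard series is at most $(Cx)^n/n!$ in absolute value. So it has a solution $\phi_\mu\in C^1([0,\infty))$, jointly continuous in $(\mu,x)$. We define
\[
Z:=\{\mu\ge0;\ \phi_\mu\text{ has a zero}\},\qquad \lambda:=\sup Z ,
\]
and for $\mu\in Z$ we denote by $R_\mu>0$ the first zero of $\phi_\mu$.

\step{Step 1. $Z$ is open in $[0,\infty)$.}
Let $\mu\in Z$. Since $\phi_\mu=e^{\mu x}$ on $[0,x_0]$, we have $R_\mu>x_0$, and therefore
\[
\phi_\mu'(R_\mu)=-K(R_\mu)\int_0^1\phi_\mu(zR_\mu)\,\wp(dz)<0 .
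\]
Thus $\phi_\mu$ takes a negative value, and this persists for nearby parameters.

\step{Step 2. $0\in Z$.}
Take $\eps\in(0,1/2)$ with $\eps b<1$, and set $w:=x-\eps V$. Then $w(1)>0$ and $w<0$ near infinity. Since $\wp_1=1$, we have $Lw=1-\eps LV>0$. If $\phi_0$ had no zero, $w/\phi_0$ would attain its maximum $m$ at some $\bar x$. Then \eqref{eq:touch} would give $Lw(\bar x)\le m\,L\phi_0(\bar x)=0$, a contradiction.

\step{Step 3. Bounds for $\mu\in Z$.}
The function $\phi_\mu/V$ attains its maximum $m\ge1$ over $[0,R_\mu]$ at some $\bar x<R_\mu$. By \eqref{eq:touch},
\[
\mu\,mV(\bar x)=L\phi_\mu(\bar x)\le m\,LV(\bar x).
\]
By \eqref{eq:sign}, this forces $\mu\le b$ and $\bar x\le A$. Hence
\begin{equation}\label{eq:phibound}
\phi_\mu\le CV\ \text{ on }[0,R_\mu],\qquad C:=\max\{\phi_\xi(x);\ 0\le \xi\le b,\ 0\le x\le A\}.
\end{equation}

\step{Step 4. Conclusion.}
The three steps give $0<\lambda\le b$ and $\lambda\notin Z$, so $\phi:=\phi_\lambda$ is positive. When $\mu\to\lambda$ in $Z$, we have $\phi_\mu\to\phi$ locally uniformly, hence $R_\mu\to\infty$, and \eqref{eq:phibound} yields $\phi\le C(1+x^\alpha)$. The definition of $\phi$ does not involve $\alpha$. So the same bound holds for an exponent in $(1,\alpha)$, and $\phi/V\to0$.
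\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H} for Example 1]
Lemma~\ref{lem:shoot} gives {\bf (H1)}. By \eqref{eq:sign} and $\min_{[0,A]}\phi>0$, condition {\bf (H2)} holds with $\sigma=\lambda$ and $B$ large. Since $\phi/V\to0$, we have $E\subset(0,R]$ for some $R$.

For \eqref{eq:minor}, one jump is enough. Fix $\theta<1$ with $\wp((0,\theta])>0$, set $s_0:=x_0+1$, and take $T$ so large that $\theta(R+T)\le T-s_0-1$. A path starting at $x\le R$, with a single jump of ratio $z\le\theta$ at time $s\in[s_0,T]$, ends at
\[
Y_T=z(x+s)+T-s .
\]
This is an affine function of $s$ with slope in $(-1,0)$. It is at least $T-s_0$ for $s=s_0$, and at most $T-s_0-1$ for $s=T$. Hence $\int_{s_0}^Tu(Y_T)\,ds\ge\int_Ju$ with $J:=[T-s_0-1,T-s_0]$. The path stays in $[0,R+T]$ and jumps from a point of $[s_0,R+T]$. So the term $n=1$ of \eqref{eq:path} gives \eqref{eq:minor} with
\[
m:=\wp((0,\theta])\,\Bigl(\min_{[s_0,R+T]}K\Bigr)\exp\Bigl(-T\max_{[0,R+T]}K\Bigr)>0 .\qedhere
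\]
\end{proof}

\subsection{Self-similar fragmentation equation}
The $n$-th convolution power of $\one_{(t_1,t_2)}$ is continuous and positive on $(nt_1,nt_2)$. This gives the following fact, which we use here and for Example 3.

\smallskip
\begin{itemize}
\item[$(*)$] {\it Let $0\le g\in L^1(\R_+)$ have a positive lower bound on some open interval. For every $\ell>0$, some power $g^{*n}$ has a positive lower bound on a closed interval of length $\ell$ in $(0,\infty)$.}
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:H} for Example 2]
Condition {\bf (H1)} holds with $\lambda=0$ and $\phi=x$. With $\sigma:=(1-\alpha)/2$, formula \eqref{eq:LV2} becomes
\begin{equation}\label{eq:LV2bis}
LV+\sigma V=-\sigma x^\alpha+(\wp_\alpha-1)x^{\alpha+\gamma}+(\beta-1+\sigma)x^\beta-(1-\wp_\beta)x^{\beta+\gamma}.
\end{equation}
This is negative near $0$ and near infinity, so {\bf (H2)} holds for $B$ large. Moreover
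\begin{equation}\label{eq:rR}
E\subset[r,R],\qquad r:=(8B)^{-1/(1-\alpha)},\qquad R:=(8B)^{1/(\beta-1)} .
\end{equation}

We prove \eqref{eq:minor} with $T=1$. In the variable $w=-\log z$, the measure $\wp$ dominates $g(w)\,dw$, where $g$ is a positive multiple of the indicator function of an interval. A path from $x$ with $n$ jumps ends at $Y_1=x\exp(1-w_1-\dots-w_n)$, whatever the jump times, and it stays in $[Y_1/e,ex]$. By $(*)$ with $\ell=1+\log(R/r)$, we can choose $n$, $y_0>0$ and $m_1>0$ such that
\[
g^{*n}\bigl(1+\log(x/y)\bigr)\ge m_1\qquad\forall\,x\in[r,R],\ \forall\,y\in J:=[y_0,ey_0].
\]
Paths from $[r,R]$ to $J$ stay in $[y_0/e,eR]$, where $K$ is bounded above and away from zero. Those with $n$ jumps thus have weight $W\ge m_2$, for a constant $m_2>0$. The $n$-th term of \eqref{eq:path} gives
\[
M_1u(x)\ge\frac{m_2}{n!}\int_Ju(y)\,g^{*n}\bigl(1+\log(x/y)\bigr)\frac{dy}y\ge\frac{m_1m_2}{n!\,ey_0}\int_Ju\qquad\forall\,x\in[r,R].\qedhere
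\]
\end{proof}

\subsection{Age structured population equation}

\begin{proof}[Proof of Proposition~\ref{prop:H} for Example 3]
Since $\|K\|_{L^1}>1$, the Euler-Lotka equation $\int_0^\infty K(s)e^{-\mu s}ds=1$ has a root $\mu>0$. The bounded function
\[
\phi(x):=\int_0^\infty K(x+s)\,e^{-\mu s}\,ds
\]
satisfies $\phi(0)=1$ and $\phi'=\mu\phi-K$. This is {\bf (H1)} with $\lambda=\mu-1$. For $\sigma:=\mu/2$, condition {\bf (H2)} reads $K\le\sigma+\sigma B\phi$. It holds for $B$ large, because $K$ is bounded and, by uniform continuity of $K$, $\phi$ has a positive lower bound on $\{K\ge\sigma\}$.

Choose $R>0$ with $e^{-\mu R}\|K\|_{L^1}\le\delta/2$. For $x\in E$ we have $\int_0^RK(x+s)\,ds\ge\phi(x)-\delta/2\ge\phi(x)/2$. By $(*)$, there are $n$, $m>0$ and $T>R+1$ such that $K^{*n}\ge m$ on $[T-R-1,T]$. For $f\ge0$ and $y\in(0,1)$, formula \eqref{eq:age} gives
\[
e^TS_Tf(y)\ge(K^{*n}*b_0)(T-y)\ge m\int_0^Rb_0(s)\,ds\ge\frac m2\int_Ef\phi\,dx .
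\]
This is {\bf (H3)} with $h:=\frac m2e^{-\mu T}\one_{(0,1)}$; note that $\langle h,\phi\rangle>0$ since $\phi(0)=1$.
\end{proof}

\subsection{Existence, uniqueness and convergence}

\begin{proof}[Proof of Theorem~\ref{theo:main}, except {\bf (i)} and {\bf (ii)}]
Proposition~\ref{prop:H} and Theorem~\ref{theo:crit} give $\lambda$, $f_\infty$, $\phi$ and \eqref{eq:main}. We divide $f_\infty$ by its norm and multiply $\phi$ by the same number, which leaves $\Pi$ unchanged.

Suppose that $g\in D(\Lambda)$ satisfies $\Lambda g=\xi g$, $g\ge0$ and $\|g\|=1$. Then $\langle g,\phi\rangle>0$. Indeed $\phi>0$ in Examples 1 and 2, while $g=g(0)e^{-(1+\xi)x}>0$ in Example~3. Since $S_tg=e^{\xi t}g$, the identity in \eqref{eq:lyap} gives $\xi=\lambda$. Then \eqref{eq:main} gives $g=\Pi g$, so $g=f_\infty$.

Suppose that $\psi\in X'$ solves $L\psi=\lambda\psi$ in the sense of distributions, with $\langle f_\infty,\psi\rangle=1$. The equation shows that $\psi$ is a test function. By \eqref{eq:weak} and density, $\langle f,\psi\rangle=e^{-\lambda t}\langle S_tf,\psi\rangle$ for all $f\in X$. The right-hand side tends to $\langle f,\phi\rangle$ as $t\to\infty$, so $\psi=\phi$.
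\end{proof}

\begin{rem}\label{rem:domain}
Uniqueness of $(\lambda,f_\infty)$ can fail outside $D(\Lambda)$. In Example 2, take $\wp=2\,dz$, $\gamma=1$ and $\beta<2$. For every $\xi>0$, an integration by parts shows that $g(x):=\int_0^1e^{-xs}s^2(1-s)^{\xi-1}ds$ solves $(\DD-K+\FF^+)g=\xi g$ pointwise. Since $g\sim2x^{-3}$ at infinity, $g\in X$ but $Kg\notin X$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantified spectral gaps}\label{sec:quant}

\subsection{Cell division at constant rate}
If $K\equiv K_0$ in Example 1, then {\bf (H1)} holds with $\phi=1$ and $\lambda=(\wp_0-1)K_0$. All the constants in Section~\ref{sec:appl} are then explicit, so Theorem~\ref{theo:crit} already gives an explicit gap. The next lemma leads to the optimal one.

\begin{lem}\label{lem:const}
In Example 1 with $K\equiv K_0$, every $f\in X$ with $\langle f,1\rangle=0$ satisfies
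\[
\|S_tf\|_{L^1}\le2\int_0^\infty(1+K_0x)\,|f(x)|\,dx\qquad\forall\,t>0 .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Let $|u|\le1$. Since $\langle S_tf,u\rangle=\langle f,M_tu-M_tu(0)\rangle$, it suffices to show that $|M_tu(x)-M_tu(0)|\le2(1+K_0x)$. The weight $W=K_0^ne^{-K_0t}$ now depends only on the number of jumps. Fix $n\ge1$ and $z_1,\dots,z_n$, and set $p:=z_1\cdots z_n<1$. The path from $x$ with jump times $s=(s_1,\dots,s_n)$ ends at
\[
y(x,s)=p\,(x+s_1)+\sum_{i=1}^{n-1}z_{i+1}\cdots z_n\,(s_{i+1}-s_i)+t-s_n .
\]
Delaying all the jumps by $\ell:=px/(1-p)$ cancels the effect of the initial size:
\[
y(x,s_1+\ell,\dots,s_n+\ell)=y(0,s).
\]
So the integral of $u(y(x,s))$ over $\{s_1>\ell\}$ equals the integral of $u(y(0,s))$ over $\{s_n<t-\ell\}$. Each of these two subsets of the simplex $\{0<s_1<\dots<s_n<t\}$ misses a fraction
\[
1-(1-\ell/t)_+^n\le\min(1,n\ell/t)\le p+(1-p)\,n\ell/t=p\,(1+nx/t)
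\]
of its volume $t^n/n!$. The two integrals over the whole simplex thus differ by at most $2p\,(1+nx/t)\,t^n/n!$. This bound also holds for $n=0$, with $p=1$. Since $\int p\,d\wp^{\otimes n}=\wp_1^n=1$, we conclude that
\[
|M_tu(x)-M_tu(0)|\le2e^{-K_0t}\sum_{n\ge0}\frac{(K_0t)^n}{n!}\Bigl(1+\frac{nx}t\Bigr)=2(1+K_0x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}-{\bf (i)}]
Set $\eta:=K_0(1-\wp_\alpha)/2$. By \eqref{eq:LV1}, $LV/V\to-2\eta$ at infinity, so {\bf (H2)} holds with $\phi=1$ and $\sigma=\lambda+\eta$. Let $\langle f,1\rangle=0$. From \eqref{eq:lyap}, which uses only {\bf (H1)} and {\bf (H2)}, and from Lemma~\ref{lem:const}, we get
\[
\|S_{t+1}f\|\le e^{-\eta}\|S_tf\|+Be^\lambda\|S_tf\|_{L^1}\le e^{-\eta}\|S_tf\|+C\|f\| .
\]
Hence $\sup_t\|S_tf\|\le C'\|f\|$, which is \eqref{eq:main} with $a^{**}=0$.

Conversely, $L(\lambda x-1)=0$, so $\langle S_tf,\lambda x-1\rangle$ is constant in time. If $\langle f,1\rangle=0$ and $\langle f,x\rangle\ne0$, then $\Pi f=0$ and $S_tf$ does not tend to $0$. This rules out $a^{**}<0$.
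\end{proof}

\begin{rem}
The same rate is known in a weaker norm \cite{PR,LP}. For equal mitosis, see also \cite{BCGMZ} and the finer spectral description in \cite{GvBWZ}. The first proposition of Section~6.2 in the arXiv version of \cite{MS} is stated for all $a^{**}\in(-K_0,\lambda)$ and $\alpha$ large. The conserved quantity above shows that it has to be read with $a^{**}\ge0$.
\end{rem}

\subsection{Self-similar fragmentation with positive kernel}

\begin{proof}[Proof of Theorem~\ref{theo:main}-{\bf (ii)}]
We only have to name the constants. Recall that $\sigma=(1-\alpha)/2$, and set
\[
d:=\wp_\alpha+\beta,\qquad k:=\min(\gamma,\beta-\alpha),\qquad \rho:=\Bigl(\frac d{\min(\sigma,1-\wp_\beta)}\Bigr)^{1/k},\qquad B:=\frac{d\,\rho^{\beta+\gamma}}\sigma .
\]
The right-hand side of \eqref{eq:LV2bis} is at most $x^\alpha(d\,x^k-\sigma)$ for $x\le1$, and at most $x^{\beta+\gamma}(d\,x^{-k}-1+\wp_\beta)$ for $x\ge1$. It is therefore negative outside $[1/\rho,\rho]$, and at most $\sigma Bx$ inside. This is {\bf (H2)}.

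Let $r,R$ be given by \eqref{eq:rR}. For $x\in[r,R]$ and $u\ge0$, the term $n=1$ of \eqref{eq:path} gives
\[
M_1u(x)\ge r^\gamma e^{-1-(eR)^\gamma}\wp_*\int_0^1u(ezx)\,dz\ge m\int_0^{er}u,\qquad m:=\frac{\wp_*\,r^\gamma e^{-(eR)^\gamma}}{e^2R}.
\]
So {\bf (H3)} holds with $T=1$, $h=(m/R)\one_{(0,er)}$ and $c=m(er)^2/(2R)$. Theorem~\ref{theo:crit} yields \eqref{eq:main} with
\begin{equation}\label{eq:gapSS}
a^{**}=-\frac12\min\Bigl(\frac{\wp_*\,r^{\gamma+2}\,e^{-(eR)^\gamma}}{2R^2},\ 1-e^{-\sigma}\Bigr).
\end{equation}
The proof of Theorem~\ref{theo:main} is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
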